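\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,parskip}
\newcommand{\MC}{\mathbf{C}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\title{How Long Must Traders Talk?\\ Guarantees and Lower Bounds for Interactive Bilateral Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In the model of Mao, Paes Leme and Wang, a buyer and a seller exchange verifiable signals before the seller posts a price. They proved that trade is efficient if payoffs stop improving after finitely many rounds, and conjectured that this always happens for finite type spaces. We give a guarantee that needs no such hypothesis: for all finitely supported priors, one round yields a $1-1/e$ fraction of the first-best gains from trade, and every two further rounds strictly raise welfare until trade is efficient. We prove the conjecture for two seller costs and three buyer values, with the optimal bound of four rounds. With two costs and $n$ values, we show that $2n-2$ rounds can be necessary. Finally, the conjecture becomes false if the seller privately knows which of two varieties she sells. The original conjecture remains open in general.
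\end{abstract}

\section{Introduction}

Sally owns an item and privately knows her cost. Bob privately knows his value. Before Sally names a price, they take turns disclosing verifiable information, each saying only what is in his or her own interest. How much surplus does this conversation recover, and how long does it take?

Mao, Paes Leme and Wang \cite{MPW} introduced this model and defined its \emph{message complexity}, the number of rounds after which payoffs no longer improve. Their main theorem says that finite message complexity implies efficient trade. It gives no welfare guarantee after any given number of rounds, and none at all if the complexity is infinite. Their Efficient Communication Conjecture says that the complexity is finite whenever the type spaces are. They proved this for two buyer values, where two rounds suffice, and found an instance that needs at least three rounds.

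\paragraph{Efficiency without a stopping hypothesis} Our main theorem holds for all finite type spaces and all priors. After any positive number of rounds, welfare is at least $1-1/e\approx0.632$ of the first best. Without communication no constant fraction is guaranteed. Without verifiable signals, the best incentive-compatible, individually rational and budget-balanced mechanism guarantees exactly $1/2$ \cite{LQRW}. We also show that two consecutive rounds without a welfare gain already imply efficiency, which contains the theorem of \cite{MPW}.

\paragraph{The number of rounds} We prove the conjecture when Sally has two costs and at most three of Bob's values exceed the higher one. Four rounds suffice, and this is tight. However, a binary seller behaves very differently from a binary buyer. With two costs and $n$ values the complexity can be $2n-2$ or more, so no constant bounds it.

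\paragraph{A game with endless communication} If Sally's private information is which of two varieties she sells, then two types per player can force infinite message complexity. The theorem of \cite{MPW} extends to this game, so its proof alone cannot establish the conjecture.

We neither prove nor refute the conjecture for general type spaces, and we do not show that welfare always converges to the first best.

\paragraph{Techniques} Bob's last message solves a linear program in which information rent is a budget that higher values supply and lower values spend. At the optimum, each unit spent destroys at most $1/e$ units of surplus. For the lower bound we choose values on widely separated scales. Two rounds then reproduce, approximately, the original problem with one value fewer.

\paragraph{Related Work} The commitment assumption is that of Bayesian persuasion \cite{KG}. Bergemann, Brooks and Morris \cite{BBM} solved the case of a known cost. The linear program in Lemma~\ref{lem:plan} is, in different notation, the characterization of consumer-optimal segmentations by Bergemann, Heumann and Wang \cite{BHW}. We reprove it in the form we need; our contribution is the welfare bound drawn from it. Arieli et al.\ \cite{ABMT} obtain a $1/e$ bound for a different quantity, the regret in buyer surplus when the cost is chosen adversarially. Constant approximations to gains from trade by mechanisms were obtained in \cite{DMSW}, and the optimal constant in \cite{LQRW}. Unboundedly long conversations appear in the work of Aumann and Hart \cite{AH}. Paes Leme et al.\ \cite{PSSZ} exhibit them for binary types when a designer chooses the protocol, whereas here each message is chosen in equilibrium.

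\section{Games with Interactive Communication}

\subsection{Base game and protocol}

We follow \cite{MPW}. Bob's value $v$ and Sally's cost $c$ are independent and take finitely many values. A \emph{state} $(p,q)$ consists of the current distributions of $v$ and $c$. In the base game Sally posts her lowest optimal price, and Bob buys if he can afford it. Their expected payoffs are $S^0(p,q)$ and $B^0(p,q)$.

Rounds are numbered backwards, so round $1$ is the last. Bob is the sender in odd rounds and Sally in even rounds. The sender picks a \emph{refinement}: a random posterior about his or her own type whose mean is the current distribution. A refinement in round $t$ is \emph{voluntary} if the expectations of $S^{t-1}$ and $B^{t-1}$ under it are at least their values at the current state. The sender picks a voluntary refinement that maximizes his or her payoff, and breaks ties in the receiver's favor. The resulting payoffs are $S^t$ and $B^t$. As in \cite{MPW}, these maxima are taken to be attained. By Carath\'eodory's theorem we may assume that refinements have finite support.

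Let $W^*=\mathbb{E}(v-c)^+$, and write
\[
W^t=S^t+B^t,\qquad L^t=W^*-W^t,\qquad \Phi^t=W^*-B^t=S^t+L^t.
\]
Thus $L^t$ is the loss, and Bob minimizes $\Phi^t$. A state is \emph{$t$-efficient} if $L^t=0$. The message complexity $\MC$ is the least $t$ with $W^t=\lim_kW^k$, or $\infty$ if there is none. We extend all payoffs homogeneously to unnormalized measures, so that a refinement writes $p$ or $q$ as a sum of pieces.

\subsection{Basic facts}

Both payoffs are nondecreasing in $t$, so the payoffs at an efficient state never change again. We use one published result.

\begin{lemma}[\cite{BBM}]\label{lem:bbm}
If $q$ is a point mass, then the state is $1$-efficient and $S^1=S^0$.
\end{lemma}

The next lemma lets us test a refinement without checking that it is voluntary.

\begin{lemma}\label{lem:mix}
Suppose that a refinement in round $t$ gives the sender expected payoff $\alpha$ and has expected loss $\lambda$. Let $\pi$ be the receiver's $(t-1)$-round payoff at the current state. Then the sender's $t$-round payoff is at least $\min(\alpha,W^*-\pi-\lambda)$. In particular, if $\lambda=0$ and the refinement gives the receiver exactly $\pi$, the state is $t$-efficient.
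\end{lemma}
\begin{proof}
Full revelation has no loss and gives the receiver at least $\pi$. Indeed, Bob's revelation gives Sally $W^*$. Sally's revelation gives Bob $W^*-S^0$, by Lemma~\ref{lem:bbm} and the linearity of $S^0$ in $q$. If the given refinement hurts the receiver, mix it with full revelation until the receiver gets exactly $\pi$. The loss stays at most $\lambda$. The sender can use the resulting refinement, unless silence is even better.
\end{proof}

\section{Efficient Bilateral Trade}

\subsection{Numerical example}\label{sec:example}

Let $v$ be uniform on $\{3,6,12\}$ and let $c\in\{0,2\}$. When $\Pr[c=2]=1/5$, it is shown in \cite{MPW} that $\MC\ge3$, and we will see that $\MC=3$. When $\Pr[c=2]=1/10$, we have $30W^*=204$, and the formulas of Section~\ref{sec:short} give:
\[
\begin{array}{c|ccccc}
t&0&1&2&3&4\\\hline
30S^t&118&118&122&122&123\\
30B^t&54&81&81&81&81\\
30W^t&172&199&203&203&204
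\end{array}
\]
The first round recovers most of the loss. The third round gains nothing although trade is still inefficient, and the fourth reaches efficiency.

\subsection{A Guarantee for Every Number of Rounds}

\begin{theorem}[Main Theorem]\label{thm:main}
At every state of bilateral trade with finite type spaces:
\begin{enumerate}
\item[(i)] $W^t\ge(1-1/e)\,W^*$ for every $t\ge1$;
\item[(ii)] for every $t\ge0$, either $W^t=W^*$ or $W^{t+2}>W^t$.
\end{enumerate}
\end{theorem}

The example shows that $t+2$ cannot be replaced by $t+1$ in (ii). To prove (i), we first describe Bob's last message.

Let $G(z)=q(\{c\le z\})$. A \emph{plan} is a finite list of \emph{atoms} $(v,\phi,w)$, with $\phi\le v$ and $w>0$. The weights $w$ at each value $v$ must add up to $p(v)$, and
\begin{equation}\label{eq:budget}
\sum_{\text{atoms with }v\ge z}w\,(v-\phi)\ \le\ \sum_vp(v)(v-z)^+\qquad\text{for all real }z.
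\end{equation}
It suffices to check \eqref{eq:budget} when $z$ is a value. An atom trades with exactly the costs $c\le\phi$, and each such trade gives Sally $\phi-c$ and Bob $v-\phi$. So Bob's payoff is $\sum w(v-\phi)G(\phi)$. An atom is \emph{active} if $\phi<v$. A plan is \emph{monotone} if $v<v'$ implies $\phi\le\phi'$ for any two active atoms.

\begin{lemma}[after \cite{BHW}]\label{lem:plan}
(a) Every refinement of $p$ has the same base-game payoffs as some plan. (b) Every monotone plan has the same payoffs as some refinement. (c) Some monotone plan maximizes Bob's payoff over all plans.
\end{lemma}
\begin{proof}
(a) For each piece $g$, create the atoms $(v,\phi_g(v),g(v))$. Here $\phi_g$ is the ironed virtual value \cite{Mye}, that is, the slope of the concave hull of the revenue curve. We have $\phi_g(v)\le v$. Cost $c$ sells exactly to the values with $\phi_g(v)\ge c$ and earns $\sum_v g(v)(\phi_g(v)-c)^+$. The hull lies above the revenue curve, so $\sum_{v\ge z}g(v)\phi_g(v)\ge z\,g([z,\infty))$. Summing over pieces gives \eqref{eq:budget}.

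(b) We build the pieces from the highest value down. Each inactive atom starts a new piece. Consider a piece with mass $M$ and lowest value $b>v$. Adding mass $(b-v)M/(v-\phi)$ at $v$ gives $v$ the virtual value $\phi$ and changes no other virtual value. So this piece can accommodate atoms at $v$ with $\sum w(v-\phi)=(b-v)M$, after being divided proportionally if necessary.

By induction, each piece satisfies $\sum g(v')(v'-b)=\sum g(v')(v'-\phi')$. The total room at $v$ is therefore
\[
\sum_{v'>v}p(v')(v'-v)-\sum_{\text{atoms with }v'>v}w'(v'-\phi'),
\]
which is enough by \eqref{eq:budget}. Monotonicity makes the virtual values in each piece nondecreasing, so no ironing occurs and the payoffs are as planned.

(c) Take an active atom, and let $c$ be the largest cost in the support of $q$ with $c\le\phi$. Replace the atom by $(v,c,w\frac{v-\phi}{v-c})$ and an inactive remainder. If there is no such cost, make the atom inactive. This preserves \eqref{eq:budget} and Bob's payoff. His problem is thus a finite linear program and has an optimum.

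Suppose that active atoms in this optimum have $v<v'$ and $\phi>\phi'$. Exchanging $\phi$ and $\phi'$ on equal small weights preserves \eqref{eq:budget}. It raises Bob's payoff by $(v'-v)(G(\phi)-G(\phi'))>0$ per unit, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) It suffices to treat $t=1$. Since $S^0$ is convex in $p$, Sally accepts every refinement. By Lemma~\ref{lem:plan}, the plan of Bob's equilibrium message is optimal among all plans.

Fix an active atom and let $h=v-\phi$. Raising $\phi$ to any $z\in[\phi,v)$ preserves \eqref{eq:budget}, so optimality gives
\[
(v-z)G(z)\le hG(\phi).
\]
If $G(\phi)=0$, the atom therefore loses no surplus. Otherwise its loss per unit of weight is
\[
\int_\phi^v\bigl(G(z)-G(\phi)\bigr)dz
\le\int_0^h\min\Bigl(G(v),\frac{hG(\phi)}s\Bigr)ds-hG(\phi)
=hG(\phi)\ln\frac{G(v)}{G(\phi)}\le\frac{hG(v)}e.
\]
Summing over atoms and applying \eqref{eq:budget} at each cost,
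\[
eL^1\le\sum_{\text{atoms}}w(v-\phi)G(v)=\sum_cq(c)\sum_{\text{atoms with }v\ge c}w(v-\phi)\le W^*.
\]

(ii) We localize the argument of \cite{MPW}, and show by induction on $t$ that $W^{t+2}=W^t$ implies $L^t=0$. The hypothesis means that neither payoff changes between rounds $t$ and $t+2$.

If $t=0$, full revelation in round $2$ is voluntary and gives the payoffs $(S^0,W^*-S^0)$. Since $S^2=S^0$, the tie-breaking rule gives $B^2\ge W^*-S^0$. Hence $L^0=L^2=0$.

If $t\ge1$, let $M$ be the equilibrium refinement in round $t$. For each player, the $(t+1)$-round payoff averaged over $M$ is at least the $(t-1)$-round payoff averaged over $M$. The latter equals that player's current payoff in rounds $t$, $t+1$ and $t+2$. So $M$ is voluntary in round $t+2$, where the sender is the same. A strict inequality for either player would contradict the sender's optimality or tie-breaking. Hence $W^{t+1}=W^{t-1}$ at every posterior of $M$. By induction these posteriors are $(t-1)$-efficient, so $L^t=0$.
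\end{proof}

For $t=1$, the constant in (i) cannot exceed $2/e\approx0.736$. To see this we discretize exponential priors, as used for mechanisms in \cite{BM}. Let $r=k/(k+1)$. Take values $1,\dots,N$ with $p([i,\infty))=r^i$, and costs $1-k,\dots,N$ with $G(j)=r^{-j}$. (Adding a constant to all types changes nothing.) Under silence every value $i<N$ has $h=k$, and atoms at $N$ are inactive in every plan. The function $hG(i-h)$ is maximized at $h=k$ and at no smaller $h$. So every optimal plan has $h\ge k$ below $N$, and $W^1=W^0$. Each $i<N$ loses $(1-r)k(1-2r^k)$, while $W^*=N(1-r)k+O_k(1)$. Hence $W^1/W^*\to2r^k$ as $N\to\infty$, and $2r^k\to2/e$ as $k\to\infty$.

\subsection{The Efficient Communication Conjecture}

By Theorem~\ref{thm:main}(ii), $\MC$ is the first $t$ at which the state is $t$-efficient. The conjecture of \cite{MPW} says that such a $t$ exists. The smallest case they leave open has two costs and three values.

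\begin{theorem}\label{thm:four}
If Sally has two costs and at most three values exceed the higher cost, then $W^4=W^*$ at every state. Three rounds do not always suffice.
\end{theorem}

\begin{theorem}\label{thm:long}
For every $n\ge2$ there is an instance with two costs and $n$ values whose message complexity is at least $2n-2$.
\end{theorem}

We prove Theorem~\ref{thm:four} next, and Theorem~\ref{thm:long} in Appendix~\ref{app:long}.

\subsection{Short protocol for binary seller types}\label{sec:short}

Shift and scale so that the costs are $-1$ and $0$, and denote values by $u$. Give the high cost weight $1$ and the low cost weight $x$. We call $x$ the \emph{odds}. Let $\bar F(u)=p([u,\infty))$, and let
\[
R_L=\max_{u\ge-1}(1+u)\bar F(u),\qquad R_H=\max_{u\ge0}u\bar F(u),\qquad\sigma=R_L-R_H.
\]
A refinement by Sally is a distribution over finite odds with mean at most $x$. The leftover low-cost weight is revealed, and by Lemma~\ref{lem:bbm} it earns $R_L$ per unit with no loss. If $r$ is the high-cost price, then $\sigma\ge\bar F(r)$, because the low-cost type can also charge $r$.

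\subsubsection{Characterizing round 1}

Here the number of values is arbitrary. Let $a$ be the mass of positive values, and let $u(s)$, $0\le s\le a$, list them in increasing order. Put $Z=(a-\sigma)^+$.

\begin{lemma}\label{lem:one}
We have
\[
S^1=R_H+xR_L+x(\bar F(x)-\sigma)^+,\qquad\Phi^1=R_H+xR_L+\int_0^Z\min(x,u(s))\,ds.
\]
\end{lemma}
\begin{proof}
The case $x=0$ is Lemma~\ref{lem:bbm}, so let $x>0$. Write $\Psi(x)$ for the claimed value of $\Phi^1$, and let $\mu=\max(\sigma,\bar F(x))$.

In any piece $g$, the high-cost type loses all positive values below her price, and the mass she serves is at most $\sigma(g)$. So for $0\le y\le x$,
\[
\Phi^0(g,x)\ge(1+y)R_H(g)+(x-y)R_L(g)+\sum_{u>0}g(u)\min(u,y).
\]
The right side is convex and homogeneous in $g$. At $g=p$ it equals $\Psi(x)$ for $y=\min(x,u(Z))$, or for $y=0$ if $Z=0$. Thus every refinement has $\sum_g\Phi^0(g,x)\ge\Psi(x)$, and equality forces $\sum_gR_H(g)=R_H(p)$.

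For a fixed refinement, $\sum_g\Phi^0(g,\cdot)$ is affine with slope at least $\sum_gR_L(g)$. If it touches $\Psi$ at $x$, this slope is at most the left derivative of $\Psi$, which is $R_H+\mu$. So a refinement attaining $\Psi(x)$ gives Sally at most $R_H+x(R_H+\mu)$, the claimed value of $S^1$.

We attain both bounds with a monotone plan. Go down through the positive values, assigning $\phi=0$ as far as \eqref{eq:budget} allows and leaving the rest inactive. Then $\sum_{u'\ge u}w\phi=\max_{u'\ge u}u'\bar F(u')$, and all positive mass below the high-cost price is active.

Now lower the bottom $(a-\mu)^+$ units of positive mass to $\phi=-1$. These units lie below the high-cost price. The plan remains feasible because $R_H-\bar F(u)+\sigma\ge u\bar F(u)$. Finally, go down through the values in $(-1,0]$, assigning $\phi=-1$ as far as \eqref{eq:budget} allows and leaving everything else inactive.

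The high-cost type earns $R_H$. The low-cost type earns the larger of $R_H+\min(a,\mu)$ and $\max_{-1<u\le0}(1+u)\bar F(u)$, which is $R_H+\mu$. The loss is $\int_0^{(a-\mu)^+}u(s)\,ds$. These quantities give $\Phi^1=\Psi(x)$ and the claimed $S^1$.
\end{proof}

\subsubsection{Characterizing round 2}

From now on the positive values are $u_1<u_2<u_3$, with masses $p_1,p_2,p_3$ that may be zero. Put
\[
d=u_2-u_1,\qquad b=p_2+p_3,\qquad\tau=u_1p_1/d,\qquad\Lambda=b+u_3p_3-\tau,\qquad\rho=\Lambda-R_L.
\]
The function $\rho$ is concave in $p$.

Since $\Phi^1$ is concave in $x$, Bob accepts every refinement in round $2$. Sally therefore takes the nondecreasing concave hull of $x(\bar F(x)-\sigma)^+$. As $\sigma\ge p_3$, the only possible corners of this hull are $u_1$ and $u_2$.

We always have $\rho\le b-\sigma-\tau$. If $b>\sigma$, the high-cost price is $u_3$ and equality holds. Hence $\rho>0$ exactly when $u_2(b-\sigma)^+>u_1(a-\sigma)^+$, and $\rho\ge0$ implies $R_H=u_3p_3$. Lemma~\ref{lem:one} now gives the following.
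\begin{itemize}
\item States with $x\le u_1$ are $1$-efficient.
\item If $\rho\le0$, lowering the odds to $u_1$ is optimal, so the state is $2$-efficient.
\item If $\rho\ge0$ and $u_1\le x\le u_2$, then $S^2$ interpolates the two values $(1+u_i)u_3p_3+u_i\bar F(u_i)$, $i=1,2$. So it is linear in $p$ on this region.
\item If $x=u_2+y$ with $y\ge0$, Sally can lower the odds to $u_2$, and she does so if $\rho>0$. With the linear function $\ell=(1+u_2)u_3p_3+u_2b+y\Lambda$, we get
\begin{equation}\label{eq:two}
S^2\ge\ell-y\rho\ \text{ (with equality if $\rho\ge0$)},\qquad L^2=d\tau\cdot\mathbf1\{\rho>0\}.
\end{equation}
\end{itemize}

\subsubsection{Characterizing rounds 3 and 4}

Let $\rho_i=\Lambda-(1+u_i)\bar F(u_i)$, so that $\rho\le\min_i\rho_i$. Explicitly,
\[
\rho_3=p_2-\tau,\qquad\rho_2=u_3p_3-u_2b-\tau,\qquad\rho_1=u_3p_3-u_1b-(1+u_1)p_1-\tau.
\]
Nonnegative coordinates $(\rho_2,\rho_3,\tau)$ determine nonnegative masses $(p_1,p_2,p_3)$. Comparing coefficients gives
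\begin{equation}\label{eq:id}
\kappa\rho_1=\alpha\rho_2+(1-\alpha)\rho_3-\gamma\tau,
\end{equation}
where
\[
\kappa=\frac{u_3-u_2}{u_3-u_1+u_3d},\qquad\alpha=\frac{1+\kappa u_3}{1+u_3},\qquad\gamma=\frac{\kappa(u_2+u_1d)}{u_1}-1.
\]
Both $\kappa$ and $\alpha$ lie in $(0,1)$.

\begin{lemma}\label{lem:split}
Let $0\le r\le\rho(p)$. Put $\tau'=(r-\kappa\rho_1)^+/\gamma$ if $\gamma>0$, and $\tau'=0$ otherwise. Then $p=g_0+g_1+g_2$ for some pieces with $\rho(g_0)=r$, $\tau(g_0)=\tau'$ and $\rho(g_1)=\rho(g_2)=0$.
\end{lemma}
\begin{proof}
On the positive values, use the coordinates
\[
g_0=(r,r,\tau'),\qquad g_1=(\rho_2-r,0,\tau_1),\qquad g_2=(0,\rho_3-r,\tau_2).
\]
By \eqref{eq:id}, we have $\tau'\le\tau$ and $\gamma(\tau-\tau')\le\alpha(\rho_2-r)+(1-\alpha)(\rho_3-r)$. So we can choose $\tau_1,\tau_2\ge0$ with sum $\tau-\tau'$ and $\rho_1(g_1),\rho_1(g_2)\ge0$. Also $\rho_1(g_0)$ equals $r/\kappa$ or $\rho_1(p)$, and both are at least $r$. Thus the three pieces have the required values of $\rho$, and their revenues $R_L$ add up to $\Lambda(p)-r\ge R_L(p)$.

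Distribute the remaining values from the highest down. At $u\in(-1,0]$, a piece can grow to mass $R_L(g)/(1+u)$ without changing its $R_L$. These bounds add up to at least $\bar F(u)$, so there is room. Values at most $-1$ can go anywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
We may assume $\rho(p)>0$ and $x>u_1$. If $x\le u_2$, apply Lemma~\ref{lem:split} with $r=0$. If $x>u_2$ and $\gamma\le0$, apply it with $r=\rho(p)$. In both cases the pieces are $2$-efficient and Sally's payoff is unchanged. So the state is $3$-efficient by Lemma~\ref{lem:mix}.

Now let $x=u_2+y$ with $y>0$, let $\gamma>0$, and put $y^*=d/\gamma$. Take any refinement. Let $r=\sum_g\rho(g)\le\rho(p)$, and let $\tau'$ be the total $\tau$ of the pieces with $\rho(g)>0$. By \eqref{eq:id}, every piece has $\rho(g)\le\kappa\rho_1(g)+\gamma\tau(g)$. A piece with $\rho(g)\le0$ even has $\rho(g)\le\kappa\rho(g)\le\kappa\rho_1(g)$. Hence $r\le\kappa\rho_1(p)+\gamma\tau'$, and \eqref{eq:two} gives
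\[
\sum_g\Phi^2(g,x)\ \ge\ \ell-yr+d\tau'\ \ge\ \ell-yr+y^*(r-\kappa\rho_1)^+.
\]
Lemma~\ref{lem:split} attains this bound for each $r\in[0,\rho(p)]$, and gives Sally $\ell-yr\ge S^2$.

If $y\le y^*$, then $r=\min(\rho,\kappa\rho_1)$ is optimal and has no loss. By the tie-breaking rule, the state is $3$-efficient.

If $y\ge y^*$, then $r=\rho$ is optimal, so $\Phi^3=\ell-y\rho+y^*(\rho-\kappa\rho_1)^+$. This is affine in $x$ with slope $\Lambda-\rho=R_L$. In round $4$, Sally can therefore lower the odds to $u_2+y^*$ without changing Bob's payoff. All resulting states are $3$-efficient, so Lemma~\ref{lem:mix} gives $L^4=0$.

Finally, if $y>y^*$ and $\rho>\kappa\rho_1$, then every optimal refinement has $r=\rho$. Hence $\tau'>0$ and $L^3>0$. The example of Section~\ref{sec:example} has $(u_1,u_2,u_3)=(\frac12,2,5)$, which gives $\rho=\frac{16}{72}$, $\kappa\rho_1=\frac{13}{72}$ and $u_2+y^*=6$. So it needs four rounds at odds $9$, and only three at odds $4$.
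\end{proof}

\section{A Two-Variety Market (with Endless Communication)}

Suppose Sally has cost $0$ and privately holds one of two varieties. Bob privately prefers one of them. He values the item at $3$ if it is his preferred variety and at $1$ otherwise, and he sees the variety when the price is posted. Let $p$ be the probability that Bob prefers the first variety, and $q$ the probability that Sally holds it. Sally charges $1$ if her probability of a match is at most $1/3$, and charges $3$ otherwise. Thus
\begin{align*}
S^0&=q\max(1,3p)+(1-q)\max(1,3(1-p)),\\
B^0&=2qp\,\mathbf1\{p\le\tfrac13\}+2(1-q)(1-p)\,\mathbf1\{p\ge\tfrac23\}.
\end{align*}
When $q\in\{0,1\}$ this is ordinary bilateral trade, so Lemma~\ref{lem:bbm} holds. The proof of Theorem~\ref{thm:main}(ii) then applies unchanged.

\begin{theorem}
At every $(p,q)\in(0,1)^2$ we have $W^t<W^*$ for all $t$, and $\MC=\infty$.
\end{theorem}
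\begin{proof}
No interior state is $0$-efficient. At every interior state $B^1>0$, since Bob can put positive probability on the posterior $1/3$.

We claim that $S^2>S^0$ at every interior state. At $q=1/4$ and $p\in(0,2/3)$, Bob's unique optimal posteriors are $0$ and $2/3$. They straddle a kink of $S^0$, so $S^1>S^0$ there. The same holds by symmetry at $q=3/4$ and $p\in(1/3,1)$. From any interior $q$, Sally can put positive probability on $1/4$ or on $3/4$. Bob accepts this because $B^1$ is convex in $q$. The claim follows since $S^0$ is linear in $q$.

Suppose that $t$ is the first round in which some interior state is efficient. All of its posteriors are $(t-1)$-efficient, so they lie on the boundary, and the sender reveals fully. If the sender is Bob, then $B^t=0<B^1$. If it is Sally, then $S^t=S^0<S^2$. Both contradict the monotonicity of payoffs. Hence $W^t<W^*$ for all $t$, and Theorem~\ref{thm:main}(ii) gives $\MC=\infty$.
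\end{proof}

\appendix
\section{No Fixed Number of Messages Is Enough}\label{app:long}

We prove Theorem~\ref{thm:long} with $n=m+1$. Keep the normalization of Section~\ref{sec:short}, but list the values from the top:
\[
u_0=1,\qquad u_j=\delta_ju_{j-1}\ \ (1\le j\le m),\qquad\delta_j=\exp(-1/\delta_{j+1})\ \ (1\le j<m).
\]
Asymptotic notation refers to $\delta_m\to0$ with $m$ fixed, and is uniform over states. The idea is that rounds $2s-1$ and $2s$ restore trade at the value $u_s$, while the lower values still fail to trade with the high cost.

\subsection{Notation and the induction hypothesis}

For a measure $p$, let
\[
F_j=p_0+\dots+p_j,\qquad z_j=(1+u_j)F_j,\qquad R=R_L=\max_jz_j,
\]
\[
\sigma_s=R-z_{s-1},\qquad\rho_s=p_s-\sigma_s,\qquad\mu_s=p_s+\dots+p_m,\qquad D_s=\sigma_1+\dots+\sigma_s.
\]
Since $R\ge F_m$,
\begin{equation}\label{eq:room}
\rho_s\le\mu_s-\sigma_s\le u_{s-1}R.
\end{equation}
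Put $\xi_s=u_1+\dots+u_s$, with $\xi_0=0$, and define the baseline
\[
\beta_s(p,x)=p_0+xR+\sum_{j=1}^su_j\rho_j.
\]
It equals $(x-\xi_s)R$ plus a linear function of $p$. In $x$ it is affine with slope $R$, so Sally's refinements preserve its expectation.

The symbol $\eps_s$ denotes any quantity bounded by $\delta_{s-1}^{\,c}\,u_s(u_{s-1}R+D_s)$, where $c>0$ depends only on $m$ and may shrink from line to line. We set $\eps_1=0$. Multiplying $\eps_s$ by fixed powers of $1/\delta_s,\dots,1/\delta_m$ gives another $\eps_s$. In particular, every $\eps_s$ is an $\eps_{s+1}$.

Call $p$ \emph{$1$-close} if $R_H=p_0$. For $s\ge2$, call it \emph{$s$-close} if $D_s\le\delta_{s-1}^{-1/2}u_{s-1}R$. Then
\begin{equation}\label{eq:far}
u_su_{s-1}R=\eps_s\qquad\text{if $s\ge2$ and $p$ is not $s$-close.}
\end{equation}

\begin{lemma}\label{lem:ind}
Let $1\le s\le m$, let $p$ be $s$-close, and write $x=\xi_{s-1}+y$. Let $u(\cdot)$ list the mass on $u_s,\dots,u_m$ in decreasing order, followed by zeros. Put $\psi(y)=\int_{\sigma_s}^\infty\min(y^+,u(\zeta))\,d\zeta$.
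\begin{enumerate}
\item[(a)] For all $x\ge0$, we have $\Phi^{2s-1}\le\beta_{s-1}+\psi(y)+\eps_s$.
\item[(b)] If $y\ge u_m/2$, there is $C\ge\sigma_s$ with
\[
S^{2s-1}\ge\beta_{s-1}+y(C-\sigma_s)-\eps_s,\qquad L^{2s-1}\ge\int_C^\infty u-\eps_s.
\]
\end{enumerate}
\end{lemma}

For $s=1$ this is Lemma~\ref{lem:one}, since $\sigma=\sigma_1+p_0$ at $1$-close states. We assume the lemma for $s$, draw two consequences, and then prove it for $s+1$ when $s<m$.

\subsection{Two consequences}

Let $p$ be $s$-close, and put $P_k=p_s+\dots+p_k$, with $P_{s-1}=0$. For $y\ge u_m/2$, adding the bounds in (b) and comparing with (a) gives $\Phi^{2s-1}\ge\beta_{s-1}+\psi(y)-\eps_s$ and
\begin{equation}\label{eq:opt}
\int_{\sigma_s}^C(y-u)^++\int_C^\infty(u-y)^+\le\eps_s.
\end{equation}
If $\sigma_s\le P_{k-1}$ and $y\ge(1+\delta_s)u_k$, the first integral gives $u_k(C-P_{k-1})\le\eps_s$. Hence
\begin{equation}\label{eq:hid}
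L^{2s-1}\ge\sum_{j\ge k}u_jp_j-\eps_s\qquad\text{if }\sigma_s\le P_{k-1}\text{ and }y\ge(1+\delta_s)u_k.
\end{equation}
Second, for $k\ge s$ and $y\ge u_m$,
\begin{equation}\label{eq:option}
S^{2s}\ge\beta_{s-1}+\min(y,u_k)(P_k-\sigma_s)-\eps_s.
\end{equation}
To prove this, let Sally lower $y$ to $y_1=(1-\eta)\min(y,u_k)$. Here $\eta=\delta_{s-1}^{c/2}$, and $\eta\to0$ if $s=1$. At $y_1$, the second integral in \eqref{eq:opt} gives $\eta u_k(P_k-C)\le\eps_s$. By (b) and \eqref{eq:room}, this refinement earns her the right side of \eqref{eq:option}. It costs Bob at most $\psi(y_1)-\psi(y)+\eps_s\le\eps_s$. So Lemma~\ref{lem:mix} gives \eqref{eq:option}.

\subsection{Sally's round $2s$}

\paragraph{All states} For every $p$ and every $x\ge\xi_s$,
\begin{equation}\label{eq:low}
S^{2s}\ge\beta_s-\eps_s.
\end{equation}
If $s=1$, Sally can lower the odds to $u_1$, where Lemma~\ref{lem:one} gives her at least $(1+u_1)p_0+u_1F_1$. This proves \eqref{eq:low} in that case. If $s\ge2$ and $p$ is $s$-close, use \eqref{eq:option} with $k=s$. Otherwise use \eqref{eq:low} for $s-1$, together with \eqref{eq:room} and \eqref{eq:far}.

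\paragraph{Regular states} Call $p$ \emph{regular} if $D_{s+1}\le\delta_s^{1/3}u_{s-1}R$. Every $(s+1)$-close state is regular, and every regular state is $s$-close. At a regular state, $z_j=R-o(u_{s-1}R)$ for $j\le s$. So $p_0,\dots,p_s$ are within a factor $1+o(1)$ of the masses that make $z_0=\dots=z_s=R$. In particular $\rho_s\ge u_{s-1}R/4$. Also $\mu_{s+1}=o(u_{s-1}R)$ by \eqref{eq:room}. Thus $H=\sum_{k>s}u_kp_k$ and $\eps_s$ are both $o(u_s\rho_s)$.

Part (a) gives $\Phi^{2s-1}\le\beta_{s-1}+\min(y^+,u_s)\rho_s+H+\eps_s$. We distinguish two ranges of odds.
\begin{itemize}
\item If $y\le u_s/2$, then $S^{2s-1}\le\Phi^{2s-1}\le\beta_s-u_s\rho_s/3$.
\item If $y\ge u_s/2$, then $L^{2s-1}\ge H-\eps_s$ by \eqref{eq:hid}, and so $S^{2s-1}\le\beta_s+\eps_s$.
\end{itemize}
Averaging over Sally's refinement gives $S^{2s}\le\beta_s+\eps_s$. Using also $\Phi^{2s}\le\Phi^{2s-1}$ and \eqref{eq:option}, we get
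\begin{equation}\label{eq:reg}
S^{2s}\le\beta_s+\eps_s,\qquad\Phi^{2s}\le\beta_s+H+\eps_s,\qquad L^{2s}\le H+\eps_s\qquad(y\ge u_s/2).
\end{equation}
If $x\ge\xi_s$, then \eqref{eq:low} forces Sally to put weight at most $\eps_s/(u_s\rho_s)$ on the first range. Hence $L^{2s}\ge H-\eps_s$.

It follows that for \emph{every} $p$, every $x\ge\xi_s$ and every $y'\in[0,u_{s+1}]$,
\begin{equation}\label{eq:cert}
L^{2s}\ge\sum_{k>s}p_k\min(u_k,y')-y'\sigma_{s+1}-\eps_{s+1}.
\end{equation}
We have just proved this for $(s+1)$-close $p$. For other $p$ it follows from $L^{2s}\ge0$, by \eqref{eq:room} and \eqref{eq:far}.

\paragraph{Tie pieces} For $k>s$, let $M_k=\frac1{1+u_k}-\frac1{1+u_{s-1}}$, which lies in $[u_{s-1}/3,u_{s-1}]$. Let $A_k=u_kM_k$ and $\eta=\delta_s^{1/2}$. A \emph{tie piece for $k$} is a measure $g$ such that
\begin{itemize}
\item $z_0=\dots=z_{s-1}=z_k=R=1$;
\item $u_sg_s=(1-\eta)A_k$, and $g_j=0$ for $s<j<k$.
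\end{itemize}
Such pieces exist, with $g_k=M_k-g_s=(1-o(1))M_k$. They may carry mass below $u_k$, of total at most $u_k$. A tie piece is $s$-close, with $\sigma_s=0$ and $\beta_s=\beta_{s-1}+(1-\eta)A_k$. Both $\eps_s$ and $u_k^2$ are $O(\delta_sA_k)$.

Suppose $y\ge u_s/2$. By \eqref{eq:option}, $S^{2s}\ge\beta_{s-1}+A_k-O(\delta_sA_k)$. At posteriors with $y\le(1+\delta_s)u_k$, part (a) gives $\Phi^{2s-1}\le\beta_{s-1}+A_k+O(\delta_sA_k)$. At higher posteriors, (a) and \eqref{eq:hid} give
\[
S^{2s-1}\le\beta_{s-1}+(1-\eta)A_k+O(\delta_sA_k),\qquad\Phi^{2s-1}\le\beta_{s-1}+3A_k.
\]
So Sally puts weight $O(\eta)$ on the higher posteriors, and
\begin{equation}\label{eq:tie}
\Phi^{2s}\le\beta_s+O(\eta A_k),\qquad L^{2s}=O(\eta A_k).
\end{equation}

\subsection{Bob's round $2s+1$}

Let $p$ be $(s+1)$-close. We now write $x=\xi_s+y$, and let $u(\cdot)$ and $\psi$ refer to stage $s+1$. For a refinement of $p$, put $\Delta=\sum_gR(g)-R(p)\ge0$. Then
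\[
\sum_g\beta_s(g)=\beta_s(p)+y\Delta,\qquad\sum_g\sigma_j(g)=\sigma_j(p)+\Delta.
\]

\paragraph{Proof of (a)} If $y\le-u_s/2$, we already know that $\Phi^{2s-1}\le\beta_s$. So assume $y>-u_s/2$.

Fix $\nu\le\mu_{s+1}$, and let $\nu_k$ be the mass at $u_k$ among the top $\nu$ units below $u_s$. For each $k$, remove from $p$ the multiple $\theta_k$ of a tie piece for $k$, with no mass below $u_k$, that contains exactly $\nu_k$ units of $u_k$. Since $\theta=\sum_k\theta_k=O(\nu/u_{s-1})=o(R)$, the remainder $p'$ is nonnegative. Each tie piece has $z_s\ge1-(1+u_k)g_k$, so
\[
z_j(p')=z_j(p)-\theta\quad(j<s),\qquad z_s(p')\le z_s(p)-\theta+(1+u_s)\nu.
\]
Next take $j=s+1,\dots,m$ in turn. If $p'$ has mass at $u_j$, then $\nu_k=0$ for all $k>j$. In that case, move this mass into the tie pieces until it runs out or all of them have $z_j=1$. Afterwards, either $p'_j=0$ and $z_j(p')\le z_{j-1}(p')$, or $z_j(p')=z_j(p)-\theta$. The resulting refinement therefore has
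\[
\Delta\le\bigl((1+u_s)\nu-\sigma_{s+1}\bigr)^+.
\]
The remainder is regular, because $R(p')\ge R/2$ and
\[
D_{s+1}(p')\le D_{s+1}(p)+(s+1)\Delta=O(\delta_s^{1/2}u_{s-1}R).
\]

Apply \eqref{eq:reg} to $p'$ and \eqref{eq:tie} to the tie pieces. We have $H(p')\le\int_\nu^\infty u$ and $\eta\sum_k\theta_kA_k=O(\eta u_{s+1}\nu)=\eps_{s+1}$. So
\[
\sum_g\Phi^{2s}(g)\le\beta_s+y\Delta+\int_\nu^\infty u+\eps_{s+1},\qquad\sum_gL^{2s}(g)\le\int_\nu^\infty u+\eps_{s+1}.
\]
Since $S^{2s}(p)\le\beta_s+\eps_s$, Lemma~\ref{lem:mix} gives
\[
\Phi^{2s+1}\le\beta_s+y^+\Delta+\int_\nu^\infty u+\eps_{s+1}.
\]
Let $C^*$ be the larger of $\sigma_{s+1}$ and the measure of $\{\zeta:u(\zeta)>y^+\}$. Then $\psi(y)=y^+(C^*-\sigma_{s+1})+\int_{C^*}^\infty u$. Choose $\nu=\min(C^*,\mu_{s+1})/(1+u_s)$. This gives $\Delta\le C^*-\sigma_{s+1}$ and $\int_\nu^\infty u\le\int_{C^*}^\infty u+u_su_{s+1}\mu_{s+1}$. The last term is an $\eps_{s+1}$, which proves (a).

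\paragraph{Proof of (b)} Take Bob's equilibrium refinement, and put $C=\sigma_{s+1}+\Delta$. Sum \eqref{eq:low} over its pieces, and sum \eqref{eq:cert} with $y'=u(C)$. This gives the two bounds in (b), with the error $\eps_{s+1}(p)+O(\delta_s^cu_{s+1}\Delta)$.

Compare the first bound with (a), using $y\ge u_m/2$ and $\psi\le u_{s+1}u_sR$. We get $u_m\Delta=O\bigl(u_{s+1}(u_sR+D_{s+1})\bigr)$. So the extra error is also an $\eps_{s+1}$. This completes the proof of Lemma~\ref{lem:ind}.

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Take the prior with $z_0=\dots=z_m$, and odds $x=1$. This prior is $m$-close, with $D_m=0$ and $p_m\ge u_{m-1}R/3$. By \eqref{eq:hid} with $s=k=m$, we have $L^{2m-1}\ge u_mp_m-\eps_m$. This is positive once $\delta_m$ is small enough. By Theorem~\ref{thm:main}(ii), $\MC\ge2m=2n-2$.
\end{proof}

\end{document}
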